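\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\LL}{\mathfrak L}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\gr}{\operatorname{gr}}

\title{Free Central Extensions and Stable Derived Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The torsion of the free centre-by-nilpotent-by-abelian Lie rings $L/[\gamma_c(L'),L]$ is determined, for every $c$ and every rank, in terms of stable derived functors of symmetric powers. Its multilinear part of degree $n$, summed over $c$, is the $(n-3)$rd stable homology group of the Eilenberg--Mac Lane spaces $K(\Z,m)$. The same derived functors are found in quotients of subgroups determined by ideals in free group rings, and in limits over free presentations.
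\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a free group and $R$ a normal subgroup. Write $\mathbf f$ and $\mathbf r$ for the ideals of $\Z[F]$ generated by $F-1$ and $R-1$. When an ideal $\mathfrak a$ is assembled from $\mathbf f$ and $\mathbf r$, the subgroup $F\cap(1+\mathfrak a)$ has a visible part generated by commutators, and the real work lies in finding the quotient by that part. Mikhailov and Passi \cite{MP} recognised a number of these quotients as derived functors in the sense of Dold--Puppe \cite{DP}. They also obtained derived functors as limits over free presentations. The survey \cite{Mi} describes this programme for groups and for Lie rings. Two results of \cite{MP} depend on the torsion in the free central extensions $F/[\gamma_c(R),F]$.

The study of this torsion began with C.~K.~Gupta's discovery \cite{Gu} of elements of order $2$ in $F/[F'',F]$. In large rank, $F/[\gamma_c(F'),F]$ has torsion if $c$ is a prime \cite{St87} or $c=4$ \cite{St93}. It has none if $c$ has two distinct prime divisors \cite{JS}. The corresponding Lie rings
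\[
L/[\gamma_c(L'),L],\qquad L\text{ a free Lie ring},
\]
which map onto the lower central factors of these groups, have been less well understood. The case $c=2$ was taken up by Kuz'min \cite{Ku} in 1977, and was corrected and completed in \cite{MS,KS}. For a prime $c=p$, Drensky \cite{Dr} found multilinear elements of order $p$ in degree $2p+1$. St\"ohr \cite{St17}, building on \cite{AS}, determined the torsion when $c$ is prime and $L$ has rank two. These appear to be all the cases treated so far. Our purpose is to solve the problem for every $c$ and every rank.

The answer involves the stable derived functors of the symmetric powers,
\[
S_i(n):=\mathbb L_{m+i}\SP^n(\Z,m),\qquad m>i.
\]
Their ranks are given by the integers $\sigma_{p,k}(j)$, $j\in\Z$, defined for a prime $p$ and $k\ge1$ by
\begin{equation}\label{sigma}
\sum_j\sigma_{p,k}(j)z^j=z\,\frac{\prod_{i=1}^{k-1}(1+z^{2p^i-1})}{\prod_{i=1}^{k}(1-z^{2p^i-2})}.
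\end{equation}
Let $T_\alpha$ be the torsion subgroup of $L/[\gamma_c(L'),L]$ in multidegree $\alpha$. Our main result, Theorem \ref{main}, says that $T_\alpha$ can have $p$-torsion only if $\alpha=\epsilon+p\beta$, where $\epsilon$ is a vector of zeros and ones. If $\epsilon$ has $s$ ones, then $T_\alpha\cong S_{s-3}(c)$ for $\beta=0$. For $\beta\ne0$ the $p$-component of $T_\alpha$ is elementary abelian of rank
\[
\sum_{k\ge1,\ p^k\mid c}\sigma_{p,k}(s-1)\,\ell_{c/p^k}(\beta/p^{k-1}),
\]
where $\ell_m(\delta)$ is the rank of $\gamma_m(L')/\gamma_{m+1}(L')$ in multidegree $\delta$. Thus, unlike the groups, these Lie rings have $p$-torsion for every prime $p\mid c$, already in rank two. Moreover, their multilinear torsion in degree $n$, summed over $c$, is the stable homology group $H_{m+n-3}(K(\Z,m))$.

The idea of the proof is to write the $c$th Lie power as a group of $\Sigma_c$-invariants, and then to replace the invariants by the full cochain complex of $\Sigma_c$. The $p$-part of the higher cohomology so introduced lies in multidegrees divisible by $p$. This forces the resulting spectral sequence to collapse.

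Section 2 fixes notation. Section 3 expresses the required cohomology of $\Sigma_c$ through derived functors. Section 4 contains the main theorem, together with a formula for the multilinear torsion of $L/[\gamma_c(R),L]$ for general graded ideals $R$. There we also show that, for $R=F'$, the quotient
\[
\frac{\gamma_n(F)\cap(1+\mathbf f\mathbf r^{c-1}\mathbf f+\mathbf f^{n+1})}{(\gamma_n(F)\cap[\gamma_c(R),F])\,\gamma_{n+1}(F)}
\]
is an image of the torsion above. We compute it when $F$ has rank two, and show that it has $S_{n-3}(c)$ as a direct summand when $F$ has rank $n$. We do not determine it completely in higher rank. Section 5 identifies the multilinear torsion as a limit.

For free Lie rings we refer to \cite{Re}, and for derived functors to \cite{DP}.

\section{Preliminaries}

Throughout, $c\ge2$ is an integer, $X$ is a finite set, $V$ is the free abelian group on $X$, and $L$ is the free Lie ring on $X$. ``Graded'' means graded by $\mathbb N^X$. We write $N_\alpha$ for the component of $N$ of multidegree $\alpha$, and $|\alpha|$ for the sum of the coordinates of $\alpha$. We call $\alpha$ \emph{multilinear} if its coordinates are $0$ or $1$. Since a multidegree involves only finitely many generators, taking $X$ finite loses nothing.

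For a free abelian group $N$, the Lie power $\LL^n(N)$ is a pure subgroup of $N^{\otimes n}$. Let $\Lie_n\subseteq\Z[\Sigma_n]$ be the multilinear part of $\LL^n(\Z^n)\subseteq(\Z^n)^{\otimes n}$. Under the identification $(\Z[\Sigma_n]\otimes N^{\otimes n})^{\Sigma_n}=N^{\otimes n}$ we have
\begin{equation}\label{inv}
(\Lie_n\otimes N^{\otimes n})^{\Sigma_n}=\LL^n(N).
\end{equation}
Indeed, both sides are pure subgroups of $N^{\otimes n}$, and they agree after tensoring with $\mathbb Q$.

A \emph{graded presentation} is a quotient $\g=L/R$ in which $R$ is a graded ideal and $\g$ is torsion-free. Put $U=U(\g)$ and $M=R/R'$. By Witt's theorem \cite{Wi}, $R$ is a free Lie ring on homogeneous generators. Hence $\gamma_k(R)/\gamma_{k+1}(R)=\LL^k(M)$, and $L/\gamma_c(R)$ is torsion-free. The torsion subgroup $T$ of $L/[\gamma_c(R),L]$ is therefore that of
\[
E:=\gamma_c(R)/[\gamma_c(R),L]=H_0(\g,\LL^c(M)).
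\]

Let $\mathfrak f$ and $\mathfrak r$ be the ideals of $U(L)$ generated by $L$ and by $R$. By the Poincar\'e--Birkhoff--Witt theorem, $U(L)$ is free on either side over the tensor algebra $U(R)$. So, for $k\ge1$, the group $U(L)/\mathfrak r^k$ is torsion-free, and multiplication induces isomorphisms
\begin{equation}\label{powers}
\mathfrak r^k/\mathfrak r^k\mathfrak f\cong M^{\otimes k}\cong\mathfrak r^k/\mathfrak f\mathfrak r^k.
\end{equation}
Since $L\cap\mathfrak r=R$ and $\LL^k(M)$ embeds in $M^{\otimes k}$, induction on $k$ gives
\begin{equation}\label{gamma}
L\cap\mathfrak r^k\mathfrak f=\gamma_{k+1}(R).
\end{equation}
The case $k=1$ of \eqref{powers} yields the exact sequence of graded $U$-modules
\begin{equation}\label{magnus}
0\to M\xrightarrow{\ \mu\ }P\to U\to\Z\to0,\qquad P=\mathfrak f/\mathfrak r\mathfrak f=U\otimes V.
\end{equation}
It splits as a sequence of graded abelian groups.

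For a cochain complex $Z$ of graded $\g$-modules, $H_n(\g,Z)$ denotes the homology of the total Chevalley--Eilenberg complex, with $\Lambda^i\g\otimes Z^j$ placed in degree $n=i-j$. Only finitely many $i$ occur in a given multidegree, so both spectral sequences of this double complex converge. One of them is
\begin{equation}\label{ss}
\Lambda^i\g\otimes H^j(Z)\Longrightarrow H_{i-j}(\g,Z).
\end{equation}
The other shows that $H_n(\g,Z)=H^{-n}(Z_\g)$ when all the $Z^j$ are free $U$-modules. Here $Z_\g$ denotes coinvariants. Recall also that the tensor product of a free $U$-module with a $\Z$-free $U$-module is free.

\section{Derived functors}

Let $\mathbb S^m=\Delta^m/\partial\Delta^m$ be the simplicial sphere and $\widetilde\Z[\mathbb S^m]$ its reduced free simplicial abelian group. For a functor $\mathcal F$ on abelian groups with $\mathcal F(0)=0$, put
\[
\mathbb L_i\mathcal F(\Z,m)=\pi_i\mathcal F(\widetilde\Z[\mathbb S^m]).
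\]
The group $\mathbb L_{m+i}\mathcal F(\Z,m)$ does not depend on $m$ for $m>i$, and by \cite{DP}
\begin{equation}\label{EM}
H_{m+i}(K(\Z,m))\cong\bigoplus_{n\ge1}S_i(n)\qquad(m>i\ge0).
\end{equation}

\subsection{Symmetric powers}
The following facts are classical \cite{DP,Na}.

\begin{proposition}\label{stable}
Let $n\ge2$. If $n$ is not a prime power, then $S_i(n)=0$ for all $i$. If $n=p^k$, then $S_i(n)$ is an elementary abelian $p$-group of rank $\sigma_{p,k}(i-2n+3)$.
\end{proposition}

\begin{proof}
For $0<a<n$, the composite $\SP^n\to\SP^a\otimes\SP^{n-a}\to\SP^n$ is multiplication by $\binom na$. The middle functor, evaluated on $\widetilde\Z[\mathbb S^m]$, has no homotopy below degree $2m$. So $S_i(n)$ is annihilated by the greatest common divisor of these binomial coefficients. That divisor is $p$ if $n=p^k$, and $1$ otherwise.

Let $n=p^k$. The groups $\mathbb L_*\SP^n(\Z,m)$ are the reduced homology groups of the quotient of the $n$th symmetric product of $\mathbb S^m$ by the $(n-1)$st. By Nakaoka's theorem \cite{Na}, the stable mod $p$ cohomology of this quotient has a basis indexed by the admissible Steenrod monomials
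\[
\beta^{e_1}\mathcal P^{s_1}\cdots\beta^{e_k}\mathcal P^{s_k},\qquad e_i\in\{0,1\},\quad s_i\ge ps_{i+1}+e_{i+1},\quad s_k\ge1.
\]
Such a monomial has degree $\sum(2(p-1)s_i+e_i)$. For $p=2$ one reads $\mathcal P^s=Sq^{2s}$ and $\beta=Sq^1$.

Write $s_k=1+r_k$, and $s_i=ps_{i+1}+e_{i+1}+r_i$ for $i<k$, with all $r_i\ge0$. The degree becomes
\[
(2p^k-2)+e_1+\sum_{i=1}^{k-1}e_{i+1}(2p^i-1)+\sum_{i=1}^kr_i(2p^i-2).
\]
So the mod $p$ Poincar\'e series is $(1+z)z^{2n-3}$ times \eqref{sigma}. As the integral groups have exponent $p$, their series is obtained by dividing by $1+z$.
\end{proof}

\subsection{The Lie modules}
The next statement is a homological form of a theorem of Arone and Dwyer \cite{AD} on symmetric products and partition complexes; see also \cite{AM}. We give a direct algebraic proof.

\begin{theorem}\label{lie}
For $n\ge2$ and $j\ge0$,
\[
H^j(\Sigma_n,\Lie_n)\cong S_{j+2n-3}(n).
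\]
In particular, this group is $(\Z/p)^{\sigma_{p,k}(j)}$ if $n=p^k$, and is zero if $n$ is not a prime power.
\end{theorem}

\begin{proof}
Let $\mathcal R$ be an augmented commutative ring. To a finite pointed set $S$ assign the tensor product of copies of $\mathcal R$ indexed by $S\setminus\{*\}$. This is a functor of $S$: one multiplies along fibres and applies the augmentation over the base point. Evaluating it on $\mathbb S^m$ gives a simplicial ring $\mathcal R(m)$. The construction commutes with tensor products. For the divided power algebra $\Gamma(\Z)$ it gives $\Gamma(\widetilde\Z[\mathbb S^m])$.

Let $\Sh$ be the shuffle algebra on $n$ letters, that is, the graded dual of the Hopf algebra $U(\LL(\Z^n))$. Let $K$ be the part of $\Sh(m)$ of multidegree $(1,\dots,1)$. In each simplicial degree, $K$ has a basis consisting of tuples of words which together contain every letter exactly once. The group $\Sigma_n$ permutes this basis freely, and the orbits correspond to tuples of lengths. Identifying all the letters gives a ring homomorphism $\Sh\to\Gamma(\Z)$, which therefore induces an isomorphism
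\begin{equation}\label{coinv}
K_{\Sigma_n}\cong\Gamma^n(\widetilde\Z[\mathbb S^m]).
\end{equation}

We next compute the homotopy of $K$. Choose an ordered multihomogeneous basis $\{b\}$ of $\LL(\Z^n)$. The basis dual to the Poincar\'e--Birkhoff--Witt basis gives an isomorphism of multigraded rings
\[
\Sh\cong\bigotimes_b\Gamma(\Z y_b),
\]
where $y_b$ is dual to $b$. Hence $K$ is a direct sum of simplicial groups $\widetilde\Z[\mathbb S^m]^{\otimes r}$. There is one summand for each set $\{b_1,\dots,b_r\}$ whose multidegrees add up to $(1,\dots,1)$, and its homotopy is a single $\Z$ in degree $rm$.

The projection onto the summands with $r=1$ is a map
\[
K\to\Lie_n^*\otimes\widetilde\Z[\mathbb S^m],\qquad \Lie_n^*=\operatorname{Hom}(\Lie_n,\Z).
\]
It sends a tuple with two or more non-empty words to zero, and restricts a single word, regarded as a functional, to $\Lie_n$. It is thus $\Sigma_n$-equivariant. So below degree $2m$ the only homotopy of $K$ is the module $\Lie_n^*$, in degree $m$.

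Since $K$ consists of free $\Z[\Sigma_n]$-modules, \eqref{coinv} now gives
\[
H_j(\Sigma_n,\Lie_n^*)\cong\mathbb L_{m+j}\Gamma^n(\Z,m)\qquad(j<m).
\]
By d\'ecalage \cite[I.4.3.2.1]{Il}, the right side is $\mathbb L_{m+j+2n}\SP^n(\Z,m+2)$. For large $m$ this is $S_{j+2n-2}(n)$, a finite group. The universal coefficient theorem and Proposition \ref{stable} complete the proof.
\end{proof}

\subsection{Lie powers}
For a graded free abelian group $N$ put
\[
\mathcal H^j(N)=H^j(\Sigma_c,\Lie_c\otimes N^{\otimes c}).
\]
By \eqref{inv}, $\mathcal H^0(N)=\LL^c(N)$. The restriction formula in the next proof goes back to Arone and Kankaanrinta \cite{AK}.

\begin{theorem}\label{twist}
For $j\ge1$,
\[
\mathcal H^j(N)\cong\bigoplus_{p^k\mid c,\ k\ge1}\ \bigoplus_w\ (\Z/p)^{\sigma_{p,k}(j)}.
\]
Here $p^k$ runs over the prime powers dividing $c$, and $w$ runs over a homogeneous basis of $\LL^{c/p^k}(N)$. The summand indexed by $w$ lies in multidegree $p^k\deg w$.
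\end{theorem}

\begin{proof}
Choose a homogeneous basis $u_1,u_2,\dots$ of $N$. Let $\nu=(\nu_1,\nu_2,\dots)$ have sum $c$. The basic tensors containing each $u_i$ exactly $\nu_i$ times span the permutation module on the cosets of the Young subgroup $\Sigma_\nu$. By Shapiro's lemma,
\[
\mathcal H^j(N)=\bigoplus_\nu H^j(\Sigma_\nu,\Lie_c),
\]
where the term indexed by $\nu$ has multidegree $\sum\nu_i\deg u_i$.

Repeated Lazard elimination gives the Hilton--Milnor decomposition
\[
\LL(N_1\oplus\dots\oplus N_r)\cong\bigoplus_w\LL(N_1^{\otimes w_1}\otimes\dots\otimes N_r^{\otimes w_r}),
\]
natural in the free abelian groups $N_i$. Here $w$ runs over the basic commutators in $r$ letters, and $w_i$ counts the occurrences of the $i$th letter. Take $N_i=\Z^{\nu_i}$ and pass to multilinear parts. On the left we obtain the restriction of $\Lie_c$ to $\Sigma_\nu$.

On the right, the $n$th Lie power of the term indexed by $w$ contributes only if $\nu_i=nw_i$ for all $i$. It then contributes one copy of $\Lie_n$ for each set of $n$ basic tensors that together use every basis element exactly once. The group $\Sigma_\nu$ permutes these sets transitively, with stabiliser $\Sigma_n$. Hence
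\[
\Lie_c|_{\Sigma_\nu}\cong\bigoplus_{(n,w):\ nw_i=\nu_i}\operatorname{Ind}_{\Sigma_n}^{\Sigma_\nu}\Lie_n .
\]
Apply Shapiro's lemma again and sum over $\nu$. This gives one copy of $H^j(\Sigma_n,\Lie_n)$, in multidegree $n\deg w$, for each $n\mid c$ and each basic commutator $w$ of weight $c/n$ in the $u_i$. The terms with $n=1$ vanish, and the others are given by Theorem \ref{lie}.
\end{proof}

\section{Identification theorems}

Fix a graded presentation $\g=L/R$. Let $Z$ be a bounded complex of graded modules with commuting actions of $\g$ and $\Sigma_c$. Denote by $\mathcal X(Z)$ the total complex of the standard cochain complex $C^*(\Sigma_c,\Lie_c\otimes Z)$. The functor $\mathcal X$ is exact and preserves quasi-isomorphisms.

For a $\Z$-free graded $\g$-module $N$, define $\mathcal Y(N)$ by the exact sequence
\begin{equation}\label{first}
0\to\LL^c(N)\to\mathcal X(N^{\otimes c})\to\mathcal Y(N)\to0,
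\end{equation}
whose first map comes from \eqref{inv}. The cohomology of $\mathcal Y(N)$ is $\mathcal H^j(N)$ in degrees $j\ge1$, and is zero otherwise. Put
\[
A_n=\bigoplus_iH_{n+i+3}(\g,S_i(c)),\qquad B_n=H_n(\g,\mathcal Y(M)),
\]
where $\g$ acts trivially on $S_i(c)$. These are torsion groups, by Proposition \ref{stable}, Theorem \ref{twist} and \eqref{ss}.

\begin{theorem}\label{les}
There is an exact sequence of graded groups
\[
\cdots\to A_2\to B_2\to H_1(\g,\LL^c(M))\to A_1\to B_1\to T\to A_0\to B_0 .
\]
In particular, $H_n(\g,\LL^c(M))$ is torsion for $n\ge1$. Moreover, $T$ is the kernel of the natural map $E\to H_0(\g,P^{\otimes c})$.
\end{theorem}

\begin{proof}
Let $C$ be the complex $P\to U\to\Z$ from \eqref{magnus}, placed in degrees $0,1,2$. Let $\Sigma_c$ act on $C^{\otimes c}$ with the usual signs. Since \eqref{magnus} splits over $\Z$, the equivariant map $M^{\otimes c}\to C^{\otimes c}$ is a quasi-isomorphism.

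The top term of $C^{\otimes c}$ is $\Z$, in degree $2c$. The group $\Sigma_c$ acts trivially on it, because each tensor factor has even degree. Let $D$ be the quotient of $C^{\otimes c}$ by this subcomplex. Every term of $D$ is a free $U$-module, and $D^0=P^{\otimes c}$. We have an exact sequence
\begin{equation}\label{second}
0\to\mathcal X(\Z)[-2c]\to\mathcal X(C^{\otimes c})\to\mathcal X(D)\to0.
\end{equation}

The complex $\mathcal X(D)$ consists of free $U$-modules in degrees $\ge0$. Hence $H_n(\g,\mathcal X(D))=0$ for $n>0$, and
\begin{equation}\label{free}
H_0(\g,\mathcal X(D))\subseteq(\Lie_c\otimes D^0_\g)^{\Sigma_c}\subseteq(\Z[\Sigma_c]\otimes D^0_\g)^{\Sigma_c}=H_0(\g,P^{\otimes c}).
\end{equation}
The last group is free abelian.

The complex $\mathcal X(\Z)$ consists of free abelian groups with trivial $\g$-action. It is therefore quasi-isomorphic to the direct sum of its cohomology groups. By Theorem \ref{lie},
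\[
H_n(\g,\mathcal X(\Z)[-2c])\cong\bigoplus_jH_{n+2c+j}(\g,H^j(\Sigma_c,\Lie_c))\cong A_n .
\]
It follows from \eqref{second} that $H_n(\g,\mathcal X(M^{\otimes c}))\cong A_n$ for $n>0$. For $n=0$, the group $A_0$ is the kernel of the map from $H_0(\g,\mathcal X(M^{\otimes c}))$ to the free abelian group in \eqref{free}. So $A_0$ is the torsion subgroup of $H_0(\g,\mathcal X(M^{\otimes c}))$.

Now take the long exact homology sequence of \eqref{first} for $N=M$. Since $B_1$ is torsion, the preimage of $A_0$ in $E$ is exactly $T$. This gives all the assertions.
\end{proof}

The first part of the next theorem is the Lie ring counterpart of a phenomenon known for groups; compare \cite{St84}.

\begin{theorem}\label{ideal}
For every graded presentation $\g=L/R$,
\[
\frac{L\cap\mathfrak f\mathfrak r^{c-1}\mathfrak f}{[\gamma_c(R),L]}=T.
\]
For every multilinear $\alpha$,
\[
T_\alpha\cong\bigoplus_iH_{i+3}(\g,S_i(c))_\alpha .
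\]
\end{theorem}

\begin{proof}
Put $\mathfrak a=\mathfrak f\mathfrak r^{c-1}\mathfrak f$. Since $\gamma_c(R)\subseteq\mathfrak r^c$, we have $[\gamma_c(R),L]\subseteq\mathfrak a$. Also $\mathfrak a=V\otimes\mathfrak r^{c-1}\otimes V$ is pure in $U(L)$. So the preimage of $T$ in $L$ lies in $\mathfrak a$.

Conversely, let $w\in L\cap\mathfrak a$. Then $w\in\gamma_c(R)$ by \eqref{gamma}. As $\mathfrak f$ is a free left ideal, \eqref{powers} gives
\[
\mathfrak r^{c-1}\mathfrak f/\mathfrak a\cong(\mathfrak r^{c-1}/\mathfrak f\mathfrak r^{c-1})\otimes_{U(L)}\mathfrak f\cong H_0(\g,M^{\otimes(c-1)}\otimes P).
\]
Under this isomorphism a product $r_1\cdots r_c$ of elements of $R$ goes to $r_1\otimes\dots\otimes r_{c-1}\otimes\mu(r_c)$. So the class of $w$ in $E$ maps to zero in this group, and hence also in $H_0(\g,P^{\otimes c})$. By Theorem \ref{les}, that class lies in $T$.

Finally, let $j\ge1$. By Theorem \ref{twist}, every multidegree occurring in $\mathcal H^j(M)$ has a coordinate at least $2$. So \eqref{ss} shows that $(B_n)_\alpha=0$ for multilinear $\alpha$, and therefore $T_\alpha\cong(A_0)_\alpha$.
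\end{proof}

We now take $R=L'$, so that $\g=V$ is abelian and $M=L'/L''$. Let $\ell_m(\delta)$ be the rank of $\LL^m(M)_\delta$, and put $\ell_m(\delta)=0$ if $\delta$ is not integral. These numbers are explicit. By \eqref{magnus}, the Hilbert series of $M$ is
\[
h(t)=1+\frac{\sum_{x}t_x-1}{\prod_x(1-t_x)}.
\]
Witt's formula, with $\mu(d)$ the M\"obius function and $t^d=(t_x^d)_{x\in X}$, then gives
\[
\sum_\delta\ell_m(\delta)t^\delta=\frac1m\sum_{d\mid m}\mu(d)\,h(t^d)^{m/d}.
\]

\begin{theorem}\label{main}
Let $T$ be the torsion subgroup of $L/[\gamma_c(L'),L]$, let $p$ be a prime, and let $\alpha\in\mathbb N^X$. The $p$-component of $T_\alpha$ is zero unless $\alpha=\epsilon+p\beta$ with $\epsilon$ multilinear and $\beta\in\mathbb N^X$. Suppose that $\alpha$ has this form, and put $s=|\epsilon|$.
\begin{enumerate}
\item If $\beta=0$, then $T_\alpha\cong S_{s-3}(c)$. Its $p$-component is $(\Z/p)^{\sigma_{p,k}(s-2c)}$ if $c=p^k$, and is zero otherwise.
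\item If $\beta\neq0$, then the $p$-component of $T_\alpha$ is elementary abelian of rank
\[
\sum_{k\ge1,\ p^k\mid c}\sigma_{p,k}(s-1)\,\ell_{c/p^k}(\beta/p^{k-1}).
\]
\end{enumerate}
The torsion-free rank of $\gamma_c(L')/[\gamma_c(L'),L]$ in multidegree $\alpha$ is the coefficient of $t^\alpha$ in
\[
\prod_x(1-t_x)\sum_\delta\ell_c(\delta)t^\delta .
\]
\end{theorem}

\begin{proof}
Since $V$ is abelian,
\begin{equation}\label{An}
A_n=\bigoplus_i\Lambda^{n+i+3}(V)\otimes S_i(c).
\end{equation}
This group is concentrated in multilinear multidegrees.

Let $N$ be a $\Z$-free graded $V$-module with $N_0=0$. Consider the $p$-component of the spectral sequence \eqref{ss} for $\mathcal Y(N)$, in multidegree $\alpha$. Its initial terms are
\[
(\Lambda^i(V)\otimes\mathcal H^j(N))_\alpha,\qquad j\ge1.
\]
The multidegrees of $\Lambda^i(V)$ are multilinear, with $i$ ones. By Theorem \ref{twist}, those of the $p$-component of $\mathcal H^j(N)$ are non-zero multiples of $p$. So all the terms vanish unless $\alpha=\epsilon+p\beta$ with $\epsilon$ multilinear and $\beta\ne0$.

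In that case $\epsilon$ is the residue of $\alpha$ modulo $p$, so it is determined by $\alpha$. Only the column $i=s$ can be non-zero, and the spectral sequence collapses. On $p$-components we obtain, naturally in $N$,
\begin{equation}\label{Bn}
H_n(V,\mathcal Y(N))_\alpha\cong
\begin{cases}
\mathcal H^{s-n}(N)_{p\beta},&s>n,\\
0,&s\le n.
\end{cases}
\end{equation}

Take $N=M$. By \eqref{An} and \eqref{Bn}, the groups $A_*$ and $B_*$ have no multidegree in common. Theorem \ref{les} therefore gives
\begin{equation}\label{split}
T\cong A_0\oplus B_1,\qquad H_n(V,\LL^c(M))\cong A_n\oplus B_{n+1}\quad(n\ge1).
\end{equation}
Part (1) follows from \eqref{An} and Proposition \ref{stable}. Part (2) follows from \eqref{Bn} with $n=1$ and Theorem \ref{twist}. Since the higher homology in \eqref{split} is torsion, the torsion-free rank of $E$ is the Euler characteristic of the complex $\Lambda(V)\otimes\LL^c(M)$. This is the last assertion.
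\end{proof}

Let $\operatorname{rad}(c)$ denote the product of the distinct primes dividing $c$.

\begin{corollary}\label{cor}
Let $T^{(c)}$ be the torsion subgroup of $L/[\gamma_c(L'),L]$.
\begin{enumerate}
\item If $|X|\ge2$, then $T^{(c)}$ has exponent $\operatorname{rad}(c)$, and its $p$-component is infinite for every $p\mid c$.
\item If $|X|=2$, then the $p$-component lies in the multidegrees $(pa+1,pb+1)$, where it has rank
\[
\sum_{k\ge1,\ p^k\mid c}\ell_{c/p^k}\big((a,b)/p^{k-1}\big).
\]
\item If $\alpha$ is multilinear, $|\alpha|=n\ge4$ and $m>n-3$, then
\[
\bigoplus_{c\ge2}T^{(c)}_\alpha\cong H_{m+n-3}(K(\Z,m)).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) and (2), note that $\sigma_{p,k}(1)=1$, that $\sigma_{p,k}(j)=0$ for $j\le0$, and that $M$ has infinite rank. For (3), use \eqref{EM} and the vanishing of $S_i(1)$ for $i>0$.
\end{proof}

For $c=p$, part (2) gives one copy of $\Z/p$ for each pair $a,b\ge1$, in agreement with \cite{St17}. The group $S_{2p-2}(p)=\Z/p$ accounts for Drensky's elements of degree $2p+1$. By Theorem \ref{main}, multilinear torsion of degree $2c+1$ exists precisely when $c$ is a prime power.

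We return to groups. Let $F$ be the free group on $X$, let $\mathbf r=(F'-1)\Z[F]$, and put
\[
\Phi=F/[\gamma_c(F'),F].
\]
The Magnus--Witt isomorphism $L\cong\bigoplus_n\gamma_n(F)/\gamma_{n+1}(F)$ induces an epimorphism
\[
\theta\colon L/[\gamma_c(L'),L]\to\bigoplus_n\gamma_n(\Phi)/\gamma_{n+1}(\Phi).
\]
For $c=2$ these lower central factors were studied in \cite{Ri,GHL}. Let $T_n$ be the part of $T^{(c)}$ of total degree $n$.

\begin{theorem}\label{groups}
The kernel of $\theta$ is torsion. The torsion subgroup of $\gamma_n(\Phi)/\gamma_{n+1}(\Phi)$ is
\begin{equation}\label{dimq}
\frac{\gamma_n(F)\cap(1+\mathbf f\mathbf r^{c-1}\mathbf f+\mathbf f^{n+1})}{(\gamma_n(F)\cap[\gamma_c(F'),F])\,\gamma_{n+1}(F)}=\theta(T_n),
\end{equation}
and so its exponent divides $\operatorname{rad}(c)$. Moreover:
\begin{enumerate}
\item if $|X|=2$, then $\theta$ is an isomorphism, so that \eqref{dimq} is given by Corollary \ref{cor}(2);
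\item if $|X|=n$, then \eqref{dimq} has a direct summand isomorphic to $S_{n-3}(c)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The Magnus expansion $x\mapsto1+x$ identifies $\Z[F]/\mathbf f^{n+1}$ with $U(L)/\mathfrak f^{n+1}$. It carries the images of $\mathbf f$ and $\mathbf r$ to those of $\mathfrak f$ and $\mathfrak r$, since $\mathbf r$ and $\mathfrak r$ are the commutator ideals of the two rings.

For a subgroup $H$ of $F$, let $\gr H\subseteq L$ be the span of the leading terms of its elements. Then $\gr\gamma_k(F')=\gamma_k(L')$ for $k\ge2$, as is known from \cite{Shm}. Indeed, one inclusion is clear. The other follows from \eqref{gamma}, because $\gamma_k(F')-1\subseteq\mathbf r^{k-1}\mathbf f$.

Filter the $F/F'$-module $W=\gamma_c(F')/\gamma_{c+1}(F')$ by the images $W_n$ of the subgroups $\gamma_c(F')\cap\gamma_n(F)$. Then $\gr W=\LL^c(M)$, and $x-1$ induces the action of $x$ on it. Consider the Koszul complex of the commuting operators $x-1$,
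\[
\Lambda^2(V)\otimes W\xrightarrow{\ \partial\ }V\otimes W\xrightarrow{\ \partial\ }W,
\]
filtered by total degree. Its associated graded complex, with differential $\bar\partial$, computes $H_0$ and $H_1$ of $V$ with coefficients in $\LL^c(M)$. The image of $\partial$ in $W$ is $[\gamma_c(F'),F]/\gamma_{c+1}(F')$. Hence
\[
\ker\theta=\gr(\operatorname{im}\partial)/\operatorname{im}\bar\partial\subseteq E.
\]

By \eqref{An}--\eqref{split}, the group $H_1(V,\LL^c(M))$ is annihilated by $e=\operatorname{rad}(c)$. If $|X|=2$ it is zero, and in that case we take $e=1$ instead.

Suppose that $w=\partial\xi\in W_n$ and that $\xi$ has filtration $m<n$. The class of $\xi$ in degree $m$ is then a cycle, so $e$ times this class is a boundary. Thus $e\xi-\partial\eta$ has filtration at least $m+1$ for some $\eta$, and its image under $\partial$ is $ew$. Repeating the step, we find that $e^{n-m}w=\partial\xi'$ with $\xi'$ of filtration at least $n$. So $e^{n-m}$ times the class of $w$ in degree $n$ lies in $\operatorname{im}\bar\partial$. This proves that $\ker\theta$ is torsion, and it proves (1).

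It follows that the torsion subgroup of $\gamma_n(\Phi)/\gamma_{n+1}(\Phi)$ is $\theta(T_n)$. The ideal $\mathfrak f\mathfrak r^{c-1}\mathfrak f$ is homogeneous. So an element of $\gamma_n(F)$ lies in the numerator of \eqref{dimq} exactly when its term of degree $n$ lies in this ideal. Theorem \ref{ideal} now gives \eqref{dimq}.

Finally let $|X|=n$. For $x\in X$, let $\pi_x$ be the endomorphism of $F$ that kills $x$ and fixes the other generators. These commuting idempotents act on the filtered Koszul complex and on $\gamma_n(\Phi)/\gamma_{n+1}(\Phi)$. On the associated graded complex, the idempotent $\Pi=\prod_x(1-\pi_x)$ projects onto the multidegrees that involve every generator. It is therefore zero in total degrees less than $n$. Being idempotent, it maps the whole complex into filtration $n$.

Suppose that $w=\partial\xi\in W_n$ has leading term of multidegree $(1,\dots,1)$. Then $\Pi w=\partial\Pi\xi$ has the same leading term, and $\Pi\xi$ has filtration at least $n$. So this leading term lies in $\operatorname{im}\bar\partial$. Thus $\theta$ maps the component of multidegree $(1,\dots,1)$ isomorphically onto the image of $\Pi$, which is a direct summand of $\gamma_n(\Phi)/\gamma_{n+1}(\Phi)$. Now (2) follows from Theorem \ref{main}(1).
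\end{proof}

In particular, in every rank at least two, the lower central factors of $\Phi$ contain $p$-torsion exactly for the primes $p\mid c$. This is so even when $\Phi$ itself is torsion-free, as in \cite{JS}.

\section{Limits}

Regard $V$ as an abelian Lie ring, and consider the category of its free presentations
\[
0\to\widetilde R\to\widetilde L\to V\to0.
\]
Any two objects of this category admit morphisms to each other, and binary coproducts exist. The limit of a functor on it is therefore the equaliser of the two maps from its value on any one object to its value on the coproduct of that object with itself \cite{IM}.

\begin{theorem}
There is an isomorphism
\[
\varprojlim\frac{\gamma_c(\widetilde R)}{[\gamma_c(\widetilde R),\widetilde L]}\cong\bigoplus_{n>2c}\Lambda^n(V)\otimes S_{n-3}(c).
\]
\end{theorem}

\begin{proof}
We use the presentation $L\to V$. Its coproduct with itself is the free Lie ring $L_1$ on $X\sqcup Y$, where $Y=\{y_x\}_{x\in X}$ maps to zero in $V$. The two structure maps are
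\[
i_0(x)=x,\qquad i_1(x)=x+y_x.
\]
By Theorem \ref{main}, it suffices to show that their equaliser in $E$ is the multilinear part of $T$.

Let $\xi\in T$ be multilinear. Then $i_1\xi-i_0\xi$ is a sum of torsion elements that are multilinear in $X\sqcup Y$ and involve a letter of $Y$. The homology of $V$ with trivial coefficients vanishes in all such multidegrees. By Theorem \ref{ideal}, applied to $L_1$, these elements are zero. So $\xi$ lies in the equaliser.

Conversely, \eqref{magnus} shows that the relation module of $L_1\to V$ is $M\oplus P$. The maps $i_0$ and $i_1$ induce $(1,0)$ and $(1,\mu)$. Projecting to $P$, we see that the equaliser lies in the kernel of the graded map
\[
\mu_*\colon E=H_0(V,\LL^c(M))\to H_0(V,\LL^c(P)).
\]
By Theorem \ref{les}, this kernel is contained in $T$.

By \eqref{split}, the non-multilinear part of $T$ is $H_1(V,\mathcal Y(M))$. On this part $\mu_*$ is the composite
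\[
H_1(V,\mathcal Y(M))\to H_1(V,\mathcal Y(P))\to H_0(V,\LL^c(P)).
\]
The first map is injective by \eqref{Bn}, since $\mu$ is a split injection of graded abelian groups. The second is injective by \eqref{first}: the complex $\mathcal X(P^{\otimes c})$ consists of free $U$-modules in degrees $\ge0$, so $H_1(V,\mathcal X(P^{\otimes c}))=0$. Hence the equaliser contains nothing beyond the multilinear part of $T$.
\end{proof}

One question about the groups $\Phi$ remains open. The kernel of $\theta$ is produced by the differentials of the filtered Koszul complex in the proof of Theorem \ref{groups}. The initial term of the corresponding spectral sequence is known from Theorem \ref{main} and \eqref{split}, but we have not computed the differentials.

\medskip\noindent\textbf{Problem.} Determine the kernel of $\theta$ for $c\ge3$ and $|X|\ge3$.

\end{document}
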